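\documentclass[11pt]{article}
\usepackage[letterpaper,hmargin=1in,vmargin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\DeclareMathOperator{\Dom}{dom}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\X}{\{0,1\}^*}

\begin{document}

\begin{center}
{\Large\textbf{A short proof of the fixed point theorem\\
on compression rate}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}
\noindent\textbf{Abstract.}
We give a short proof of Tadaki's theorem that a temperature $T\in(0,1)$ is
its own compression rate whenever the partition function $Z(T)$ of an optimal
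computer is computable. We consider the temperature $t_k$ at which the first
$k$ halting programs alone produce the value $Z(T)$. Every assertion of the
theorem is derived from one estimate of $t_k-T$, and the compressibility of
$T$ becomes a counting argument. A change of weights in this argument also
improves the upper bound $Tn+o(n)$ on the complexity of the first $n$ bits of
$T$ to the optimal $Tn+O(1)$.
\end{quotation}

\begin{quotation}
\noindent\textit{Key words\/}:
algorithmic information theory, partial randomness, compression rate,
fixed point theorem, partition function, temperature
\end{quotation}

\section{Introduction}

In algorithmic information theory, a finite binary string $s$ is measured by
its \textit{program-size complexity} $H(s)$, the least number of bits from
which an optimal computer $U$ can produce it. A real number is measured by the
complexities of the prefixes of its binary expansion. Chaitin \cite{C75}
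proved that the halting probability $\Omega$ of $U$ is incompressible in this
sense. Tadaki \cite{T02} placed $\Omega=Z(1)$ in the family
\begin{equation*}
  Z(T)=\sum_{p\in\Dom U}2^{-\frac{\abs{p}}{T}}\qquad(0<T\le 1)
\end{equation*}
and proved that $Z(T)$ has compression rate $T$ when $T$ is computable.

Following an observation of Calude and Stay \cite{CS06}, Tadaki \cite{T08}
treated $Z(T)$ as a partition function at temperature $T$. The main result of
that work is the \textit{fixed point theorem on compression rate}, stated in
full as Theorem~\ref{main} below. It implies that, if $0<T<1$ and $Z(T)$ is
computable, then the first $n$ bits $T_n$ of $T$ satisfy
\begin{equation*}
  \lim_{n\to\infty}\frac{H(T_n)}{n}=T.
\end{equation*}

The proof in \cite{T08} consists of three separate theorems. One gives the
right-computability of $T$. Another gives the lower bound on $H(T_n)$, using
the convergence of an auxiliary series $\sum_p\abs{p}2^{-\abs{p}/t}$. The
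third and longest gives the upper bound by constructing a decoder. This
decoder receives $\lceil Tn\rceil$ bits of $\Omega$, searches through
approximations to $T$ from above and to $Z(T)$ from below, and then uses
further advice to correct its answer. The proof is presented on its own in
\cite{T08R}, and its three-part scheme is applied to other quantities in
\cite{T09,T10}. We know of no earlier proof along different lines.

In this paper we solve the truncated equation
$\sum_{i\le k}2^{-\abs{p_i}/t}=Z(T)$ for $t$, where $p_1,p_2,\dotsc$ are the
halting programs. The solutions $t_k$ form a computable sequence decreasing to
$T$, and $t_k-T$ is comparable to the tail of the series $Z(T)$. If we put the
mass $2^{-\abs{p_i}}$ at the point $t_i$, then the total mass is at most $1$,
while the mass within $2^{-n}$ of $T$ is at least of order $2^{-Tn}$. Only
$O(2^{Tn})$ strings of length $n$ can have so much mass nearby, and this is
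the upper bound. Thus the advice from $\Omega$, the two-sided search, and the
correction step all disappear. The auxiliary series is not needed either.

Several ingredients come from earlier work. The lower bound ends with
Chaitin's device \cite{C75} of naming a string which has not yet been output,
as it does in \cite{T08}. The mean value theorem and the inequality
$\sum x_i^d\le(\sum x_i)^d$ are used in \cite{T08} as well. Comparing the
errors of two monotone approximations is the idea behind Solovay reducibility
(see \cite{BS11}), and passing to finite subsystems is familiar from the
dimension theory of infinite iterated function systems \cite{MU96}.

Section~\ref{prelim} fixes the notation. Section~\ref{finite} contains the
estimate of $t_k-T$, and Section~\ref{fpt} deduces the fixed point theorem
from it. Section~\ref{strict} is a supplement, in which the same method gives
$H(T_n)=Tn+O(1)$.

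\section{Preliminaries}\label{prelim}

We write $\N^+$ for the positive integers, $\Q$ for the rationals, $\X$ for
the finite binary strings, and $\abs{s}$ for the length of $s$. ``Recursively
enumerable'' is abbreviated to ``r.e.'' For $\alpha\in(0,1)$ and $n\in\N^+$,
let $\alpha_n$ be the string of length $n$ determined by
\begin{equation*}
  0.\alpha_n\le\alpha<0.\alpha_n+2^{-n}.
\end{equation*}
A real $\alpha$ is \textit{right-computable} if $\{q\in\Q\mid\alpha<q\}$ is
r.e., \textit{left-computable} if $\{q\in\Q\mid q<\alpha\}$ is r.e., and
\textit{computable} if both hold. A function $r\colon\X\to[0,\infty)$ is
\textit{lower-computable} if the relation $q<r(s)$ is r.e.~in
$(q,s)\in\Q\times\X$. Constants in $O(\cdot)$ may depend on $U$ and $T$.

\subsection{Algorithmic information theory}

By a \textit{computer} we mean a partial recursive map from $\X$ to $\X$ with
prefix-free domain. We fix an arbitrary \textit{optimal} computer $U$. This
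means that, for each computer $C$, every output $C(p)$ is also produced by $U$
from a program of length at most $\abs{p}$ plus a constant depending on $C$.
Put $H(s)=\min\{\abs{p}\mid U(p)=s\}$.

The proof of the fixed point theorem needs only two direct consequences of
optimality. First, for each partial recursive $\Psi$, the computer
$\Psi\circ U$ shows that
\begin{equation}\label{map}
  H(\Psi(s))\le H(s)+O(1)\qquad(s\in\Dom\Psi).
\end{equation}
Second, if sets $A_{n,m}\subset\X$ are r.e.~uniformly in $n,m\in\N^+$ and
$A_{n,m}$ has at most $2^m$ elements, then
\begin{equation}\label{count}
  H(s)\le m+O(\log(n+m))\qquad(s\in A_{n,m}).
\end{equation}
Indeed, $s$ is described by self-delimiting codes of $n$ and $m$, followed by
$m$ bits giving its position in the enumeration of $A_{n,m}$.

\begin{definition}[Tadaki \cite{T02}]
Let $\alpha,T\in(0,1)$. The real $\alpha$ is called weakly Chaitin $T$-random
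if $H(\alpha_n)\ge Tn-O(1)$, and $T$-compressible if
$H(\alpha_n)\le Tn+o(n)$.\qed
\end{definition}

Throughout, $p_1,p_2,\dotsc$ is a recursive enumeration of $\Dom U$ without
repetition, and $a_i=2^{-\abs{p_i}}$. As $\Dom U$ is infinite and prefix-free,
we have $a_i\le 1/2$ and Kraft's inequality $\sum_i a_i\le 1$.

\section{Temperatures of finite subsystems}\label{finite}

Fix $T\in(0,1)$, and put
\begin{equation*}
  Z_k(x)=\sum_{i\le k}a_i^{1/x}\quad(x>0),
  \qquad
  R_k=Z(T)-Z_k(T)=\sum_{i>k}a_i^{1/T}.
\end{equation*}
The function $Z_k(x)$ is continuous in $x$ and strictly increasing in both $x$
and $k$. Since $Z(T)<Z(1)$, we can fix $k_0$ such that $Z_k(T)<Z(T)<Z_k(1)$
for all $k\ge k_0$.

\begin{definition}[temperature of a finite subsystem]
For $k\ge k_0$, let $t_k$ be the unique number in $(T,1)$ with
$Z_k(t_k)=Z(T)$.\qed
\end{definition}

The sequence $\{t_k\}$ is decreasing, because $Z_{k+1}(t_k)>Z(T)$. Since
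$R_k\to0$, the next lemma shows that its limit is $T$.

\begin{lemma}\label{key}
There is $c\ge 1$ such that $R_k/c\le t_k-T\le cR_k$ for all $k\ge k_0$.
\end{lemma}

\begin{proof}
We have $R_k=Z_k(t_k)-Z_k(T)=Z_k'(x)(t_k-T)$ for some $x\in(T,t_{k_0})$, and
\begin{equation*}
  a_1^{1/T}\ln 2
  \;\le\;
  Z_k'(x)=\frac{1}{x^2}\sum_{i\le k}a_i^{1/x}\ln\frac{1}{a_i}
  \;\le\;
  \frac{1}{x(1-x)}\sum_{i\le k}a_i
  \;\le\;
  \frac{1}{T(1-t_{k_0})}.
\end{equation*}
The first inequality keeps only the term $i=1$. The second uses
$\ln y\le y^{\varepsilon}/\varepsilon$ with $y=1/a_i$ and
$\varepsilon=1/x-1$. Both ends are positive and independent of $k$.
\end{proof}

\section{The fixed point theorem on compression rate}\label{fpt}

We can now prove Theorem~5.1 of \cite{T08}.

\begin{theorem}[fixed point theorem on compression rate, Tadaki \cite{T08}]
\label{main}
Let $T\in(0,1)$, and suppose that $Z(T)$ is computable. Then:
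\begin{enumerate}
  \item $T$ is right-computable but not left-computable.
  \item $T$ is both weakly Chaitin $T$-random and $T$-compressible.
  \item $H(T_n)/n\to T$ as $n\to\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
For rational $q>0$, the relations $t_k<q$ and $t_k>q$ are equivalent to
$Z_k(q)>Z(T)$ and $Z_k(q)<Z(T)$, respectively. Both are therefore r.e.~in
$(k,q)$; in other words, $t_k$ is computable uniformly in $k$. Since $T<q$
exactly when $t_k<q$ for some $k$, the real $T$ is right-computable.

\medskip
\noindent\textit{Randomness.}
Given $T_n$, search for $k$ with $t_k<0.T_n+2^{-n}$, which exists since
$t_k\to T$. Output the first string $u$ outside $\{U(p_1),\dots,U(p_k)\}$.
A shortest program for $u$ is some $p_i$ with $i>k$, so Lemma~\ref{key} gives
\begin{equation*}
  2^{-H(u)/T}\le R_k\le c\,(t_k-T)<c\,2^{-n}.
\end{equation*}
By \eqref{map}, $H(T_n)\ge H(u)-O(1)\ge Tn-O(1)$. A computable $T$ would have
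$H(T_n)=O(\log n)$. Hence $T$ is not computable, and (i) follows.

\medskip
\noindent\textit{Compressibility.}
For a string $s$ of length $n$, define an open interval and its mass by
\begin{equation*}
  I(s)=(0.s,\;0.s+2\cdot2^{-n}),
  \qquad
  \mu(s)=\sum_{i\,:\,t_i\in I(s)}a_i.
\end{equation*}
The function $\mu$ is lower-computable. For fixed $n$, each point lies in at
most two of these intervals, so $\sum_{\abs{s}=n}\mu(s)\le 2$. Thus the sets
$A_{n,m}=\{s\mid\abs{s}=n,\ \mu(s)>2^{1-m}\}$ are uniformly r.e., and
$A_{n,m}$ has at most $2^m$ elements.

For all large $n$ there is a last index $k$ with $t_k\ge T+2^{-n}$. Every
$t_i$ with $i>k$ lies in $(T,T+2^{-n})\subset I(T_n)$. By Lemma~\ref{key} and
$1/T>1$,
\begin{equation}\label{mass}
  \frac{2^{-n}}{c}\le R_k=\sum_{i>k}a_i^{1/T}
  \le\Bigl(\sum_{i>k}a_i\Bigr)^{1/T}\le\mu(T_n)^{1/T}.
\end{equation}
Hence $\mu(T_n)\ge c^{-T}2^{-Tn}$, and so $T_n\in A_{n,m}$ for some
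$m=Tn+O(1)$. By \eqref{count}, $H(T_n)\le Tn+O(\log n)$. This completes (ii),
and dividing the two bounds by $n$ gives (iii).
\end{proof}

\begin{remark}
The argument also covers the weaker hypotheses of Theorems 5.3, 5.5, and 5.6
of \cite{T08}. For right-computability and randomness we needed only that
$t_k<q$ is r.e., which holds as soon as $Z(T)$ is right-computable. If instead
$Z(T)$ is left-computable and $T$ is right-computable, then $T<q<t_k$ is r.e.,
so we can compute a decreasing sequence of rationals $t_k'\in(T,t_k)$. It
satisfies $0<t_k'-T\le cR_k$, and the proof of compressibility applies with
$t_k'$ in place of $t_k$.\qed
\end{remark}

\section{Strict compressibility of the temperature}\label{strict}

For computable $T\in(0,1)$, it is known that $H((Z(T))_n)=Tn+O(1)$; see
Calude, Hay, and Stephan \cite{CHS11} and Tadaki \cite[Theorem~3]{T13}. We
show that the fixed points, which are not computable, obey the same estimate.%
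\footnote{The fixed point theorems in \cite{T08,T09} state the upper bound
$Tn+o(n)$. We have not been able to consult the monograph \cite{T19}, and our
comparisons with earlier work do not extend to it.}

\begin{theorem}\label{sharp}
If $T\in(0,1)$ and $Z(T)$ is computable, then $H(T_n)=Tn+O(1)$.\qed
\end{theorem}

In this section only, we use the coding theorem of Levin \cite{L74} and
Chaitin \cite{C75}: if $r\colon\X\to[0,\infty)$ is lower-computable and
$\sum_s r(s)<\infty$, then $H(s)\le-\log_2 r(s)+O(1)$ whenever $r(s)>0$.
In Section~\ref{fpt} the whole mass $a_i$ was used again at every length $n$.
We now divide it among the lengths, giving most of it to those near
$\abs{p_i}/t_i$.

\begin{proof}[The proof of Theorem~\ref{sharp}]
Only the upper bound remains to be shown. For $i\ge k_0$ and $n\ge0$, put
\begin{equation*}
  w(i,n)=2^{-nt_i}\min\bigl\{1,\,2^n a_i^{1/t_i}\bigr\},
  \qquad
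  r(s)=\sum_{i\,:\,t_i\in I(s)}w(i,\abs{s}).
\end{equation*}
The function $r$ is lower-computable, since $t_i$ is computable uniformly in
$i$.

Fix $i$ and write $y=2^n a_i^{1/t_i}$, which doubles when $n$ increases by
one. If $y\ge1$ then $w(i,n)=a_iy^{-t_i}$, and if $y<1$ then
$w(i,n)=a_iy^{1-t_i}$. Since $T<t_i\le t_{k_0}<1$, we obtain
\begin{equation*}
  \sum_{n\ge0}w(i,n)\le Ba_i,
  \qquad\text{where}\quad
  B=\sum_{j\ge0}\bigl(2^{-jT}+2^{-j(1-t_{k_0})}\bigr)<\infty.
\end{equation*}
Each $t_i$ lies in $I(s)$ for at most two strings $s$ of each length, so
$\sum_s r(s)\le 2B$.

Now let $n$ be large and take $k$ as in \eqref{mass}. For $i>k$ we have
$T<t_i<T+2^{-n}$. Thus $t_i\in I(T_n)$, $nt_i\le Tn+1$, and
$a_i^{1/t_i}\ge a_i^{1/T}$. Therefore
\begin{equation*}
  r(T_n)
  \ge 2^{-Tn-1}\sum_{i>k}\min\bigl\{1,\,2^n a_i^{1/T}\bigr\}
  \ge 2^{-Tn-1}\min\{1,\,2^nR_k\}
  \ge \frac{2^{-Tn-1}}{c}.
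\end{equation*}
The coding theorem gives $H(T_n)\le Tn+O(1)$.
\end{proof}

Tadaki also considered the sums
$W(Q,T)=\sum_{p\in\Dom U}\abs{p}^Q2^{-\abs{p}/T}$ for computable $Q>0$, the
energy $E(T)=W(1,T)/Z(T)$, and the entropy $S(T)=E(T)/T+\log_2Z(T)$. He proved
that, for $T\in(0,1)$, the computability of any one of these values forces
$H(T_n)-Tn\to\infty$ (see \cite[Theorem~5.7]{T08} for $W$, and \cite{T09} for
$E$ and $S$). Comparing this with Theorem~\ref{sharp} yields the following.

\begin{corollary}
If $T\in(0,1)$ and $Z(T)$ is computable, then $E(T)$ and $S(T)$ are not
computable, and neither is $W(Q,T)$ for any computable $Q>0$.\qed
\end{corollary}

\section{Concluding remarks}

We have derived the fixed point theorem on compression rate from the fact that
$t_k-T$ is comparable to the tail $R_k$. The two bounds on $H(T_n)$ correspond
to the two sides of the elementary inequality
\begin{equation*}
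  \max_{i>k}a_i\;\le\;R_k^{\,T}\;\le\;\sum_{i>k}a_i.
\end{equation*}
The left side, with the optimality of $U$, makes $T$ weakly Chaitin
$T$-random. The right side, with Kraft's inequality, makes it
$T$-compressible. It would be interesting to see whether the same method
determines, up to an additive constant, the complexity of the fixed points
arising from $E(T)$ and $S(T)$.

\end{document}
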